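# A short proof of the PBWD theorem and the shuffle realization for quantum loop algebras of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Tsymbaliuk's PBWD basis theorem and shuffle realization for $U_v^>(L\mathfrak{sl}_n)$, $U^>_{v_1,v_2}(L\mathfrak{sl}_n)$ and $U_v^>(L\mathfrak{sl}(m|n))$. It uses no pairing, coproduct, braid group action or earlier PBW theorem. The PBWD bases of the RTT integral forms follow by comparing denominators in the two halves of the proof.

## 1. Results

Let $K$ be a field containing $\mathbb Q(v)$. Put $\mathcal A=\mathbb Z[v^{\pm1}]$, $[2]=v+v^{-1}$ and $[x,y]_\lambda=xy-\lambda yx$. The symbol $\doteq$ means equality up to a factor in $\pm v^{\mathbb Z}$.

Fix $N,m\ge1$, and call $1,\dots,N$ *colours*. Put $q_k=v$ for $k\le m$ and $q_k=v^{-1}$ for $k>m$. Put $q_{kk}=q_kq_{k+1}$ and $q_{k-1,k}=q_{k,k-1}=q_k^{-1}$, and let all other $q_{ij}$ be $1$.

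### The quantum loop algebra

Let $U$ be the $K$-algebra generated by elements $e_{i,r}$, of colour $i$ and degree $r\in\mathbb Z$, with the following relations.

- **(R1)** $e_{i,r+1}e_{j,s}-q_{ij}e_{i,r}e_{j,s+1}=q_{ij}e_{j,s}e_{i,r+1}-e_{j,s+1}e_{i,r}$ if $q_{ij}\neq1$.
- **(R2)** $e_{i,r}e_{j,s}=e_{j,s}e_{i,r}$ if $|i-j|>1$, and $e_{m,r}e_{m,s}=-e_{m,s}e_{m,r}$.
- **(R3)** $\operatorname{Sym}_{r,r'}\big(e_{i,r}e_{i,r'}e_{j,s}-[2]e_{i,r}e_{j,s}e_{i,r'}+e_{j,s}e_{i,r}e_{i,r'}\big)=0$ if $|i-j|=1$ and $i\ne m$.
- **(R4)** $\operatorname{Sym}_{r,r'}\big(Z_re_{m,r'}+e_{m,r'}Z_r\big)=0$, where $Z_r=[[e_{m-1,s},e_{m,r}]_{v^{-1}},e_{m+1,s'}]_v$.

Relations involving a nonexistent colour are omitted. Thus $U=U_v^>(L\mathfrak{sl}_{N+1})$ if $m>N$, and $U=U_v^>(L\mathfrak{sl}(m|N+1-m))$ otherwise. For $\mathfrak{sl}_n$, the reader can ignore everything concerning the colour $m$.

A *root* is an interval of colours $\beta=[j,i]$. It is *odd* if $m\in\beta$, and *even* otherwise. Roots are ordered lexicographically, first by $j$ and then by $i$. A *root vector* is any element
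$$e_\beta(r)=\kappa\,e_{i,r_i}e_{i-1,r_{i-1}}\cdots e_{j,r_j}+\cdots,\qquad \kappa\ne0,\quad r_i+\dots+r_j=r,\tag{1}$$
where the last dots stand for a linear combination of monomials with the same colours in other orders.

The main examples are the iterated commutators
$$[\cdots[[e_{k_1,s_1},e_{k_2,s_2}]_{\lambda_1},e_{k_3,s_3}]_{\lambda_2},\dots,e_{k_l,s_l}]_{\lambda_{l-1}}.$$
Here $k_1,\dots,k_l$ lists $\beta$ so that every initial segment is an interval, $s_1+\dots+s_l=r$, and the $\lambda$'s are nonzero. We call such a commutator *standard* if every $\lambda$ is $v$ or $v^{-1}$. These are the root vectors of [T].

Choose a root vector for each $(\beta,r)$ and a total order on $\mathbb Z$ for each $\beta$. An *ordered product* is a product $e_{\beta_1}(r_1)\cdots e_{\beta_l}(r_l)$ with $(\beta_1,r_1)\le\dots\le(\beta_l,r_l)$ lexicographically, in which no pair $(\beta,r)$ with $\beta$ odd is repeated.

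### The shuffle algebra

For a variable $x$ of colour $k$ and another coloured variable $z$, put
$$\omega(x,z)=\begin{cases}x-q_{k+1}z&\text{if $z$ has colour }k+1,\\ q_kz-x&\text{if $z$ has colour }k-1,\\ (x-q_k^{-2}z)/(x-z)&\text{if $z$ has colour }k\ne m,\\ 1&\text{otherwise.}\end{cases}$$

For $\mathbf n\in\mathbb N^N$, consider Laurent polynomials over $K$ with $n_k$ variables of colour $k$, symmetric in each colour $k\neq m$ and skew-symmetric in colour $m$. Let $S_{\mathbf n}$ consist of those that vanish on all *wheels*:

- $x=q_kz=q_k^2x'$, where $x,x'$ have colour $k\ne m$ and $z$ has colour $k\pm1$;
- $z=vx=z'=v^{-1}x'$, where $z,x,z',x'$ have colours $m-1,m,m+1,m$.

The product on $S=\bigoplus S_{\mathbf n}$ is
$$(f\star g)(X)=\sum_{X=X'\sqcup X''}\pm f(X')\,g(X'')\prod_{x\in X',\,z\in X''}\omega(x,z),$$
where $\pm$ is the sign of the shuffle of the variables of colour $m$. This is the shuffle algebra of [T], written in terms of numerators.

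**Theorem 1.** *For all choices of root vectors and orders, the ordered products form a basis of $U$. Sending $e_{k,r}$ to $x^r$, with $x$ of colour $k$, defines an algebra isomorphism $\Psi\colon U\to S$.*

**Theorem 2.** *Choose standard root vectors and put $\tilde e_\beta(r)=(v-v^{-1})e_\beta(r)$. The $\mathcal A$-algebra generated by the $\tilde e_\beta(r)$ does not depend on the choices, and their ordered products form an $\mathcal A$-basis of it.*

The two-parameter algebra, the negative half and the whole of $U_v(L\mathfrak{sl}_n)$ are treated in §6.

### Previous work and what is new

For standard root vectors these results are due to Tsymbaliuk [T, Theorems 2.16, 2.18, 2.20, 3.5, 4.3, 4.7, 4.10, 5.7, 5.11, 5.18]. Earlier, Enriquez [E] proved a PBW theorem over $\mathbb C[[\hbar]]$, and the two-parameter basis was stated in [HRZ]. Zhang [Z] proved, for one choice of root vectors, that products ordered by roots but not by degrees span $U$.

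The proof in [T] imports the injectivity of $\Psi$ from Neguţ's pairing argument [N], and asserts it by analogy in the two-parameter and super cases. It then filters $S$ by Kostant partitions and computes orders of vanishing by a twelve-case check. The integral forms require a second layer of specializations. This method is extended to other types in [HT]. Other approaches to the isomorphism use loop Lyndon words with the Beck–Damiani bases [NT1], or duality with a classification of "shrubs" [NT2]. These apply well beyond type A, but need more machinery.

What is new here is the proof, which rests on three observations.

1. Modulo lower words, degrees can be moved along a root. Every nontrivial straightening step between different roots then becomes a consequence of *finite type* Serre relations (§2). The injectivity of $\Psi$ is a conclusion rather than an input.
2. In $S$, a root that is maximal *by inclusion* contributes the same factor against everything to its left and to its right. So roots can be split off one at a time, and only distinct simple zeros have to be located (§4).
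3. These two arguments introduce coprime denominators, which gives Theorem 2 (§5).

The proof also allows the more general root vectors (1). We do not treat the further results of [T] on Yangians, the Lusztig form, or the shuffle images of integral forms.

Several tools are borrowed. Leading words follow the finite type theory of [LR, L], and the finite type identities in §2 are classical (see [Y]). Restriction to strings comes from [FO, FHHSY, N, T], and the reduction to one colour also appears in [T]. Everything needed for Theorems 1 and 2 is proved below.

## 2. The ordered products span $U$

**Lemma 3.** *Suppose that elements $Y_r$ of a $K$-algebra satisfy the quadratic relations of the $e_{k,r}$ for one colour $k$. Fix any total order on $\mathbb Z$. Then each product $Y_{r_1}\cdots Y_{r_d}$ with indices in $[-M,M]$ is an $\mathcal A$-combination of ordered products of length $d$ with indices in $[-M,M]$. If $k=m$, these can be taken without repetitions.*

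*Proof.* If $k=m$, the $Y_r$ anticommute. Otherwise put $q=q_{kk}$. By (R1), $Y_{b+1}Y_b=qY_bY_{b+1}$, and
$$Y_aY_b-qY_bY_a=qY_{a-1}Y_{b+1}-Y_{b+1}Y_{a-1}\qquad(a\ge b+2).$$
So adjacent factors commute up to a power of $v$, modulo products with smaller $\sum r_s^2$ and indices in the same range. Induct on $\sum r_s^2$. ∎

**Lemma 4.** *Fix $a\in U$ and write $x'=[x,a]_v$. Suppose that each of the elements $x_l,y_l$ satisfies the Serre relation $a^2x-[2]axa+xa^2=0$. If $\sum x_ly_l=0$, then $\sum x_l'y_l'=0$.*

*Proof.* The Serre relation says that $x'a=v^{-1}ax'$. Hence, if $x$ and $y$ both satisfy it,
$$\big[[xy,a]_{v^2},a\big]_1=[xy'+vx'y,\,a]_1=[2]\,x'y'.$$
The left side depends linearly on $xy$. ∎

The *base colour* of $\beta=[j,i]$ is $p=m$ if $\beta$ is odd, and $p=i$ otherwise. Choose a generator $a_k$ of each colour $k\in\beta$. Starting from $a_p$, apply $x\mapsto[x,a_k]_v$ for $k=p-1,\dots,j$ and then for $k=p+1,\dots,i$. Call the resulting root vector $Y$. Write $Y_\beta(r)$ for the case where $a_p=e_{p,r}$ and the other $a_k$ have degree $0$.

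At each step $k\neq m$. Each monomial of $x$ has one letter of colour adjacent to $k$, and its other letters commute with $a_k$. So (R3) shows that Lemma 4 applies at every step. This gives two facts.

- **(Y1)** The $Y_\beta(r)$ satisfy the quadratic relations of the $e_{p,r}$. If $\beta$ is odd, then $Y^2=0$ for any choice of the $a_k$.
- **(Y2)** If $\beta$ is even and $b$ is a generator of colour $i+1$, then $bY^2=[2]YbY-Y^2b$.

For (Y2), start from $(bx)x-[2]x(bx)+x(xb)=0$ with $x=a_i$, and note that $b$ commutes with all $a_k$ for $k<i$.

### Words

The *word* of a monomial is its sequence of colours. Of two rearrangements of a word, the *lower* one is the one with the larger colour at the last position where they differ. This order is compatible with concatenation. The *run* of $\beta=[j,i]$ is the word $w_\beta=i\,(i-1)\cdots j$. It is the highest of its rearrangements.

By (R1), $e_{k+1,r+1}e_{k,s}\doteq e_{k+1,r}e_{k,s+1}$ modulo monomials with lower words. Hence:

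> **Sliding.** Modulo lower words, and up to a power of $v$, the degrees within a run can be redistributed in any way that preserves their sum.

Call a word *reducible* if every monomial with that word is an $\mathcal A$-combination of monomials with lower words. A word containing a reducible consecutive subword is reducible.

**Lemma 5.** *A word that is not reducible has the form $w_{\beta_1}\cdots w_{\beta_l}$ with $\beta_1\le\dots\le\beta_l$.*

*Proof.* Cut the word into maximal runs. Suppose that two consecutive runs $w_\gamma w_\beta$ have $\gamma>\beta=[j,i]$. If $\min\gamma>j$, the word contains $k\,w_\beta$ with $k>j$ and $k\ne i+1$. If $\min\gamma=j$, it contains $(i+1)w_\beta w_\beta$. We show that these subwords are reducible.

*The word $k\,w_\beta$.* If $k>i+1$, commute the first two letters. Otherwise $j<k\le i$, and by sliding we may assume that both letters of colour $k$ are the same generator $b$. Let $a$ be the letter of colour $k-1$.

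If $k=i$, the monomial starts with $bba$. This equals $0$ if $k=m$, and $[2]bab-abb$ otherwise.

If $k<i$, let $c$ be the letter of colour $k+1$, and commute the first $b$ to the right until $bcba$ appears. If $k=m$, relation (R4) with $r=r'$ expresses $bcba$ through monomials ending in $b$ or $c$. If $k\neq m$, so does the identity
$$bcba+abcb=babc+cbab.$$
It holds because, by (R3) and $ac=ca$, either side multiplied by $[2]$ equals $b^2ac+ab^2c+cb^2a+acb^2$.

In each case the position of $a$ receives a larger colour, and everything to its right is unchanged. So the resulting words are lower than $k\,w_\beta$.

*The word $(i+1)w_\beta w_\beta$.* By sliding in the run $(i+1)w_\beta$, we may assume that the monomial is $b\,(a_i\cdots a_j)^2$. Modulo lower words this is $\doteq bY^2$. By (Y1) and (Y2), $bY^2$ is either $0$ or $[2]YbY-Y^2b$, and the latter involves only lower words. ∎

**Proposition 6.** *Let $A$ be a ring with $\mathcal A\subset A\subset K$. Suppose that the root vectors (1) have coefficients in $A$, with $\kappa\in A^\times$. Then every monomial is an $A$-combination of ordered products.*

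*Proof.* Induct on the word, which has finitely many rearrangements, and work modulo lower words. By Lemma 5 we may assume that the word is $w_{\beta_1}\cdots w_{\beta_l}$ with $\beta_1\le\dots\le\beta_l$. By sliding, the monomial is a unit times some $Y_{\beta_1}(r_1)\cdots Y_{\beta_l}(r_l)$. By (Y1) and Lemma 3, this is a combination of ordered products of the $Y_\beta(r)$ with the same roots. By sliding again, each $Y_\beta(r)$ can be replaced by a unit times $e_\beta(r)$. ∎

## 3. The homomorphism $\Psi$

This section is standard [FO, E]. We include the verification for completeness.

The product $\star$ is associative: an iterated product is a sum over the distributions of the variables among the factors. The simple poles at $x=z$ cancel by symmetry. Each wheel, in the order written in §1, is a cycle in which $\omega(\text{variable},\text{next variable})=0$. A term of $f\star g$ that splits the wheel contains one of these zeros, and the other terms vanish on the wheel because $f$ and $g$ do. So $S$ is an algebra.

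Relations (R1) and (R2) for the elements $x^r$ are immediate from the formula for $\omega$. For (R3), put $q=q_i$. Then
$$(x_1-qz)(x_2-qz)-[2](x_1-qz)(qx_2-z)+(qx_1-z)(qx_2-z)=(q^{-1}-q)z(x_1-q^2x_2).$$
Its product with $\omega(x_1,x_2)(x_1^rx_2^{r'}+x_1^{r'}x_2^r)$ is skew-symmetric, so it symmetrizes to $0$.

For (R4), let $z,x,z'$ have colours $m-1,m,m+1$. The image of $Z_r$ is $-(v-v^{-1})^2x^{r+1}z^s(z')^{s'+1}$, and
$$\omega(z,x)\omega(z',x)-\omega(x,z)\omega(x,z')=(v-v^{-1})\,x\,(z'-z).$$
So the image of (R4) is a multiple of the skew-symmetrization of $x_1^{r+1}x_2^{r'+1}+x_1^{r'+1}x_2^{r+1}$, which is $0$.

## 4. The ordered products give a basis of $S$

Let $B\subset\mathbb Q(v)$ be the ring of functions regular at $v=\pm1$. In this section $A$ is $K$ or $B$; Theorem 1 needs only $A=K$. Let $S_A\subset S$ be the subring of elements with coefficients in $A$.

For a colour $p$, let $\Lambda_d$ be the part of $S_A$ in $d$ variables $y_1,\dots,y_d$, all of colour $p$. It consists of all symmetric Laurent polynomials, or all skew-symmetric ones if $p=m$.

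**Lemma 7.** *For any total order on $\mathbb Z$, the ordered products $y^{r_1}\star\dots\star y^{r_d}$, without repetitions if $p=m$, form an $A$-basis of $\Lambda_d$.*

*Proof.* If $p=m$, they are the determinants $\det(y_s^{r_l})$. Otherwise they are the images of monomials under
$$H(f)=\sum_{\sigma\in\Sigma_d}\sigma\Big(f\prod_{s<s'}\omega(y_s,y_{s'})\Big).$$
The polynomial $H(1)$ is homogeneous of degree $0$, so it is a scalar. It equals $d!$ at $v=\pm1$, so it is a unit of $A$.

A symmetric $f$ equals $H(f)/H(1)$. By Lemma 3, the module of symmetric $f$ with exponents in $[-M,M]$ therefore lies in the span of the ordered products with indices in $[-M,M]$. The number of these products equals the rank of that module, so they are also independent. Let $M\to\infty$. ∎

### Strings

Rescale each variable of colour $k$ by $x=(q_1\cdots q_k)^{-1}t$, and put $\tau_k=q_k^2$. For $t$ of colour $k$,
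$$\omega(t,t')\ \doteq\quad t-t',\qquad t-\tau_kt',\qquad \frac{t-\tau_k^{-1}t'}{t-t'}\tag{2}$$
when $t'$ has colour $k+1$, $k-1$ and $k\ne m$, respectively.

A *$\beta$-string at $y$* consists of one variable of each colour in $\beta$, all set equal to $y$. Let $f|_{\beta^d}$ be the restriction of $f$ to $d$ disjoint $\beta$-strings at $y_1,\dots,y_d$, with the remaining variables left free. The $s$-th string uses the $s$-th variable of each colour; other choices change at most the sign. If there are too few variables, the restriction is $0$.

For $\beta=[j,i]$ and $t$ of colour $k$, define $W(t,y)$ by the following table. In all other cases, including $k=i=j$, put $W=1$.

| | $k\neq m$ | $k=m$ |
|---|---|---|
| $k=j-1$ or $k=i+1$ | $t-y$ | $t-y$ |
| $k=j<i$ | $t-\tau_k^{-1}y$ | $t-y$ |
| $j<k<i$ | $(t-\tau_k^{-1}y)(t-\tau_ky)$ | $(t-y)(t-v^2y)$ |
| $j<i=k$ | $t-\tau_ky$ | $t-y$ |

Write $\omega(t,\beta_y)$ for the product of $\omega(t,\cdot)$ over a $\beta$-string at $y$, and define $\omega(\beta_y,t)$ and $\omega(\beta_y,\beta_{y'})$ similarly. Multiplying at most three factors (2) gives
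$$\omega(t,\beta_y)\doteq W(t,y)\ \text{ if }k<i,\qquad \omega(\beta_y,t)\doteq W(t,y)\ \text{ if }k>j.\tag{3}$$

Put $Q(y,y')=(y-v^{-2}y')(y'-v^{-2}y)$, and give $y,y'$ the base colour $p$ of $\beta$. Then
$$\omega(\beta_y,\beta_{y'})\doteq Q(y,y')^{i-j}\,\omega(y,y').\tag{4}$$
Indeed, each colour $k\ne p$ of $\beta$ contributes $(y-\tau_k^{-1}y')/(y-y')$. The pair formed by $k$ and its neighbour in the direction of $p$ contributes $(y-y')(y-\tau_ky')$.

For $d$ strings and a set $T$ of remaining variables, put
$$G=\prod_{s=1}^d\prod_{t\in T}W(t,y_s)\cdot\prod_{s<s'}Q(y_s,y_{s'})^{i-j}.$$

**Lemma 8.** *If $f\in S_A$ and $f|_\gamma=0$ for all roots $\gamma\supsetneq\beta$, then $G$ divides $f|_{\beta^d}$.*

*Proof.* First restrict to a single string at $y$. Every linear factor in the table divides $f|_\beta$:

- In the first row, setting $t=y$ creates a longer string.
- For $k=m\in\beta$, the factor $t-y$ comes from skew-symmetry.
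- The values $t=\tau_k^{-1}y$, $t=\tau_ky$ and $t=v^2y$ complete a wheel with the string variables of colours $\{k,k+1\}$, $\{k-1,k\}$ and $\{m-1,m,m+1\}$, respectively.

These factors are distinct primes, so $\prod_tW(t,y)$ divides $f|_\beta$.

Now take $y=y_s$ and form the other strings. The factor $t-v^{-2}y$ occurs in the table for $i-j$ colours of $\beta$: for each $k$ with $j<k\le i$, it occurs in colour $k-1$ if $k\le m$, and in colour $k$ if $k>m$. Therefore $f|_{\beta^d}$ is divisible by
$$\prod_{t\in T}W(t,y_s)\prod_{s'\ne s}(y_{s'}-v^{-2}y_s)^{i-j}.$$
These $d$ polynomials are pairwise coprime, and their product is $G$. ∎

Now suppose that for each root $\beta=[j,i]$ and each $r$ we are given $g_\beta(r)\in S_A$, whose variables are one of each colour in $\beta$, such that
$$g_\beta(r)|_\beta\in A^\times\, y^{r+i-j}.\tag{5}$$

**Lemma 9.** *Let $f=P\star g_\beta(r_1)\star\dots\star g_\beta(r_d)\star P'$ be an ordered product, where $d\ge0$, the roots of $P$ are $<\beta$, and those of $P'$ are $>\beta$. Suppose that no root of $P$ or $P'$ contains $\beta$. Then $f|_{\beta^{d+1}}=0$, and up to a unit of $A$,*
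$$f|_{\beta^d}=G\cdot(y_1\cdots y_d)^{i-j}\,(y^{r_1}\star\dots\star y^{r_d})\cdot(P\star P')(T).$$
*Here the $y$'s have the base colour of $\beta$.*

*Proof.* By the hypothesis and the lexicographic order, all colours of $P$ are $<i$ and all colours of $P'$ are $>j$. Call the $d$ factors $g_\beta(r_s)$ the *middle* factors.

Expand $f$ as a sum over distributions of the variables among its factors, and restrict to strings. No denominator vanishes. By (2), a term survives only if, in each string, the variable of colour $k+1$ lies in the same factor as the variable of colour $k$, or further left. The variable of colour $i$ cannot lie in $P$, and that of colour $j$ cannot lie in $P'$. So every string lies within the middle factors. There is no room there for $d+1$ strings.

With $d$ strings, each colour of $\beta$ gives a bijection from the strings to the middle factors. The inequalities above force these bijections to coincide, so each string fills one factor. The surviving terms are thus indexed by a permutation $\sigma$ of the strings and a term of $(P\star P')(T)$.

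By (3), the $\omega$'s between $T$ and the strings give $\prod W(t,y_s)$, however $T$ is distributed. By (4) and (5), the strings give $\prod Q^{i-j}\cdot(y_1\cdots y_d)^{i-j}$ times the $\sigma$-term of $y^{r_1}\star\dots\star y^{r_d}$. The omitted units are the same in every term. Up to a fixed sign, the sign of a distribution is the product of the signs of its two parts. ∎

**Proposition 10.** *The ordered products of the $g_\beta(r)$ form an $A$-basis of $S_A$.*

*Proof.* Let $\Gamma$ be a set of roots closed under taking subintervals, and put
$$S^\Gamma=\{f\in S_A:\ f|_\gamma=0\text{ for all }\gamma\notin\Gamma\}.$$
Ordered products with roots in $\Gamma$ lie in $S^\Gamma$, by Lemma 9 applied to each $\gamma\notin\Gamma$ with $d=0$. We show by induction on $|\Gamma|$ that they form a basis of $S^\Gamma$. The proposition is the case where $\Gamma$ contains all roots.

Restriction to a one-colour string only renames a variable, so $S^\varnothing=A$. If $\Gamma\ne\varnothing$, choose $\beta\in\Gamma$ maximal by inclusion, and put $\Gamma'=\Gamma\setminus\{\beta\}$. The submodules
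$$F_d=\{f\in S^\Gamma:\ f|_{\beta^{d+1}}=0\}$$
increase from $F_{-1}=0$ and exhaust $S^\Gamma$.

Let $f\in F_d$. By Lemma 8, $f|_{\beta^d}/G$ is a Laurent polynomial. It is symmetric in the $y$'s if $\beta$ is even, and skew-symmetric if $\beta$ is odd. As a function of $T$, it has the same symmetries as $f$. It also vanishes on wheels in $T$ and on $\gamma$-strings in $T$ for $\gamma\notin\Gamma'$, because $f|_{\beta^d}$ does and $G$ does not. So we obtain an injection
$$F_d/F_{d-1}\hookrightarrow\Lambda_d\otimes_AS^{\Gamma'},\qquad f\mapsto f|_{\beta^d}/G.$$

By Lemma 9, the ordered products with roots in $\Gamma$ and exactly $d$ factors of root $\beta$ lie in $F_d$. By Lemmas 9 and 7 and the induction hypothesis, their images form a basis of the target. Hence they form a basis of $F_d/F_{d-1}$, for every $d$. ∎

**Proof of Theorem 1.** Every monomial in (1) except the first has some colour $k$ to the left of $k+1$. So (2) gives
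$$\Psi(e_\beta(r))|_\beta\doteq\kappa\,(1-v^2)^{i-j}y^{r+i-j},$$
which is (5) for $A=K$. By Proposition 6, the ordered products span $U$. By Proposition 10, $\Psi$ maps them to a basis of $S$. So they form a basis of $U$, and $\Psi$ is bijective. ∎

## 5. Integral forms

**Proof of Theorem 2.** Fix one standard choice, and let $\tilde e_h$ run over the ordered products of the $\tilde e_\beta(r)$. Let $\xi$ be any product of rescaled standard root vectors, possibly from different choices. By Theorem 1, $\xi=\sum c_h\tilde e_h$ for unique $c_h\in K$. It suffices to prove that $c_h\in\mathcal A$.

Proposition 6 with $A=\mathcal A$ gives $c_h\in\mathcal A[(v-v^{-1})^{-1}]$.

Now let $\Psi'\colon U\to S$ be the homomorphism with $\Psi'(e_{k,r})=(v-v^{-1})^{-1}x^r$. For adjacent colours and $\lambda=v^{\pm1}$, the difference $\omega(x,z)-\lambda\omega(z,x)$ is $\doteq(v-v^{-1})x$ or $\doteq(v-v^{-1})z$. Hence, for every standard choice, $\Psi'(\tilde e_\beta(r))$ is $\doteq$ a monomial of degree $r+i-j$.

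So $\Psi'(\xi)\in S_B$, and (5) holds over $B$ for $g_\beta(r)=\Psi'(\tilde e_\beta(r))$. Proposition 10 gives $c_h\in B$. Finally, $\mathcal A[(v-v^{-1})^{-1}]\cap B=\mathcal A$. ∎

The version over $\mathbb C[v^{\pm1}]$ stated in [T] follows by extending scalars.

## 6. The remaining cases

**Two parameters.** We use the standard twist by a bicharacter. Take $m>N$ and $K=\mathbb C(v_1^{1/2},v_2^{1/2})$, and put $v=(v_1/v_2)^{1/2}$ and $u=(v_1v_2)^{1/2}$. For elements of $U$ or $S$ with colour multiplicities $\mathbf n$ and $\mathbf n'$, define
$$x\circ y=u^{\sum_kn_kn'_{k+1}}\,xy.$$
This rescales each monomial by a power of $u$, so $(U,\circ)$ is presented by the rescaled relations. With $e_i(z)=\sum_r e_{i,r}z^{-r}$, relation (R1) for adjacent colours becomes
$$(z-v^{-1}w)\,e_i(z)\circ e_{i+1}(w)=(v_2z-uw)\,e_{i+1}(w)\circ e_i(z).$$
For $j=i\pm1$, the coefficients in (R3) become $1$, $-(v_1^{\pm1}+v_2^{\pm1})$ and $(v_1v_2)^{\pm1}$. The other relations are unchanged.

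These are the defining relations of $U^>_{v_1,v_2}(L\mathfrak{sl}_{N+1})$ [HRZ; T, §4.1]. In $S$, the twist multiplies $\omega(x,z)$ by $u$ when $x,z$ have colours $k,k+1$. This gives the shuffle algebra of [T, §4.4]. The twist preserves the form (1) and rescales ordered products, so Theorem 1 holds in the two-parameter case.

Theorem 2 transfers in the same way, over $\mathbb C[v_1^{\pm1/2},v_2^{\pm1/2}]$. Up to units, standard brackets become $\circ$-brackets with $\lambda\in\{v_1,v_2\}$ when the interval grows upwards, and $\lambda\in\{v_1^{-1},v_2^{-1}\}$ when it grows downwards.

This inversion is not mentioned in [T]. It is irrelevant over $K$, but the integral form is not independent of the choices without it. For example, $\Psi'$ sends $(v-v^{-1})(e_{2,0}\circ e_{1,0}-v_1e_{1,0}\circ e_{2,0})$ to an element with a pole at $v=1$.

**The whole algebra.** We use the triangular decomposition [H], as [T] does. It says that multiplication $U^<\otimes U^0\otimes U^>\to U_v(L\mathfrak{sl}_n)$ is bijective, and that each of the three subalgebras is presented by the defining relations among its own generators.

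Thus $U^>=U$, and $e_{k,r}\mapsto f_{k,r}$ is an anti-isomorphism $U^>\to U^<$. Up to a unit, it sends an iterated commutator to one with the $\lambda$'s inverted. So the basis theorems hold for $U^<$, with products taken in the opposite order. Multiplying the bases of $U^<$ and $U^>$ with the monomial basis of $U^0$ gives the PBWD bases of $U_v(L\mathfrak{sl}_n)$.
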